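\documentclass[11pt]{article}
\usepackage[margin=1.08in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\overrightarrow{\operatorname{Cay}}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\F}{\mathcal F}

\title{Hamiltonian Decompositions of Vertex-Transitive Digraphs of Large Period}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We solve the Hamiltonian cycle and Hamiltonian decomposition problems for connected vertex-transitive digraphs of order $n$, outdegree $d\ge3$ and period at least $2n^{9/10}$. Rankin's parity obstruction is the only obstruction: there are $k$ arc-disjoint Hamiltonian cycles exactly when there are $k$ arc-disjoint cycle covers, each with an odd number of cycles. For $d\ge4$ this gives $d-1$ arc-disjoint Hamiltonian cycles and $d$ arc-disjoint Hamiltonian paths. The proof shows that the return maps of the covers in a decomposition can be changed independently by even permutations. Both degree thresholds are sharp. In outdegree three a longest cycle can miss $n/56$ vertices, and in outdegree two there are further obstructions. We also construct Cayley digraphs in which every cycle misses at least $n/6$ vertices, improving the bound $n/12$ of Li and Methuku.
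\end{abstract}

\section{Introduction}

The problem of deciding which vertex-transitive digraphs are Hamiltonian goes back to Rankin \cite{Rankin}. He observed that in certain Cayley digraphs every cycle cover has an even number of cycles, so that no Hamiltonian cycle exists. Other negative examples are due to Trotter--Erd\H{o}s \cite{TE}, Milnor (see \cite{Nathanson}) and Morris \cite{Morris}. Locke and Witte \cite{LW} found non-Hamiltonian circulant digraphs of outdegree three and asked whether there are any of larger outdegree. The failure of Hamiltonicity is measured by the \emph{perimeter gap}, the number of vertices missed by a longest directed cycle. Buci\'c, Hendrey, Mohar, Steiner and Yepremyan \cite{BHMSY} answered a question of Alspach by showing that the gap is unbounded. Li and Methuku \cite{LM} then showed that it can be as large as $n/12$.

Positive results in bounded degree usually restrict the group. Witte \cite{Witte} proved that connected Cayley digraphs of $p$-groups are Hamiltonian. The work closest to ours is that of Maghsoudi, Maru\v{s}i\v{c} and Miraftab \cite{MMM}. They extended Witte's theorem to digraphs built from cyclically arranged layers, when a $p$-group acts regularly on every layer. Packings and decompositions are known for special families, such as lexicographic products \cite{Ng}, equal-side directed tori \cite{ParkTori}, and two-generated abelian Cayley digraphs \cite{DMM,Park}. We also treat cyclically layered digraphs. We assume that the layers are numerous compared with their size, and we place no condition on the group.

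The \emph{period} of a digraph is the greatest common divisor of the lengths of its directed cycles. A \emph{cycle cover} is a spanning union of vertex-disjoint directed cycles. We call it \emph{odd} if the number of these cycles is odd.

\begin{theorem}[Main theorem]\label{thm:main}
Let $D$ be a connected vertex-transitive digraph of order $n$, outdegree $d\ge3$ and period $\ell\ge2n^{9/10}$, and let $1\le k\le d$. Then $D$ has $k$ arc-disjoint Hamiltonian cycles if and only if it has $k$ arc-disjoint odd cycle covers.
\end{theorem}

The case $k=1$ characterizes Hamiltonicity, and the case $k=d$ characterizes Hamiltonian decomposability. The condition on the period holds, for instance, for every connected Cayley digraph $\Cay(G;S)$ such that $S$ lies in one coset of a normal subgroup $N$ with $|G:N|\ge1024|N|^9$. The group $N$ is arbitrary.

\begin{corollary}\label{cor:four}
If $D$ is as in Theorem~\ref{thm:main} and $d\ge4$, then $D$ has $d-1$ arc-disjoint Hamiltonian cycles. It also has $d$ arc-disjoint Hamiltonian paths.
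\end{corollary}

\begin{corollary}\label{cor:gap}
Every digraph $D$ as in Theorem~\ref{thm:main} has a Hamiltonian path, and its perimeter gap is $0$ or $\ell$.
\end{corollary}

These results follow from a description of all possible cycle structures. Call $w=n/\ell$ the \emph{width} of $D$. The cycle lengths of a cycle cover, divided by $\ell$, form a partition of $w$, which we call the \emph{type} of the cover.

\begin{theorem}[Prescribed types]\label{thm:types}
Let $D$ be as in Theorem~\ref{thm:main}, with $w\ge5$, and let $F_1,\dots,F_d$ be a decomposition of $D$ into cycle covers. For each $i$, let $\lambda_i$ be a partition of $w$ whose number of parts has the same parity as the number of cycles of $F_i$. Then $D$ has a decomposition into cycle covers of types $\lambda_1,\dots,\lambda_d$.
\end{theorem}

A decomposition determines $d$ return maps on one layer. We first show that switches along alternating cycles generate the alternating group for any one return map. Commutators of switches involving three covers then separate that return map from the others. A digraph has a limited number of layers, and the switches must be used in the order in which they occur. A growth argument shows that $100w^9$ layers are enough.

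Our last theorem shows that the hypotheses $d\ge4$ and $d\ge3$ cannot be weakened. It also doubles the lower bound of \cite{LM}.

\begin{theorem}\label{thm:examples}
There are connected Cayley digraphs of the following kinds.
\begin{enumerate}[label=(\roman*)]
\item For every $\ell\ge3$: outdegree three, period $\ell$, order $n=56\ell$, and perimeter gap at least $n/56$.
\item For every $\ell\ge3$: outdegree two, period $\ell$, order $24\ell$, an odd cycle cover, and no Hamiltonian cycle.
\item For every even $m\ge4$: outdegree two, order $n=6m^2$, and perimeter gap at least $n/6$.
\end{enumerate}
\end{theorem}

We do not settle the Hamiltonicity problem for small period. In particular, we do not answer the question of Locke and Witte, and we do not determine the best constant in part~(iii).

\section{Preliminaries}\label{sec:prelim}

Digraphs are finite and have no loops or parallel arcs. Two opposite arcs are allowed and form a cycle. The digraph $\Cay(G;S)$ has arcs $x\to xs$ for $x\in G$ and $s\in S$. Permutations are composed from right to left. We identify a directed cycle with the cyclic permutation that sends each of its vertices to its successor.

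We use K\H{o}nig's theorem that a regular bipartite graph decomposes into perfect matchings. It implies that any arc-disjoint cycle covers of a regular digraph extend to a decomposition into cycle covers. We also need two further published results.

\begin{theorem}[Two cycles through a vertex, Thomassen \cite{Thomassen85}]\label{input:thomassen}
Every digraph of minimum outdegree at least two contains two directed cycles with exactly one common vertex.
\end{theorem}

\begin{theorem}[Parity of $2$-factors, Abreu--Diwan--Jackson--Labbate--Sheehan \cite{ADJLS}]\label{input:parity}
Every $d$-regular bipartite graph with $d\ge4$ has a $2$-factor with an even number of cycles and a $2$-factor with an odd number of cycles.
\end{theorem}

Until the end of Section~\ref{sec:proofs}, $D$ is as in Theorem~\ref{thm:main}. Since $n=\ell w$, the hypothesis on the period says that
\begin{equation}\label{eq:length}
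        \ell\ge1024w^9 .
\end{equation}

The digraph $D$ is strongly connected, and all its indegrees equal $d$. Its vertex set therefore splits into \emph{layers} $V_t$, $t\in\Z_\ell$, with every arc going from some $V_t$ to $V_{t+1}$. This splitting is unique up to a cyclic shift of the labels. By transitivity there is an automorphism $g$ with $gV_t=V_{t+1}$ for all $t$. Put
\[
        W=V_0,\qquad z=g^\ell|_W,\qquad
        B=\{(x,y)\in W\times W: x\to gy\text{ is an arc of }D\}.
\]
Then $|W|=w$, and $B$ is the edge set of a $d$-regular bipartite graph on two copies of $W$. In particular $d\le w$. The arcs leaving $V_t$ are
\[
        g^tx\to g^{t+1}y\qquad((x,y)\in B).
\]

A \emph{matching} is a permutation $\sigma$ of $W$ with $(x,\sigma x)\in B$ for every $x$. Let
\[
        \F\subseteq\Sym(W)^d
\]
be the set of $d$-tuples of matchings that partition $B$. Tuples are multiplied coordinatewise, and $\F^m$ is the set of products of exactly $m$ members of $\F$.

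The \emph{return map} of a cycle cover is the permutation of $W$ obtained by following the cover for $\ell$ steps. Its cycle type is the type of the cover. If the cover has $c$ cycles, its return map has sign $(-1)^{w-c}$.

\begin{lemma}[Return maps]\label{lem:return}
The tuples of return maps of ordered decompositions of $D$ into cycle covers are exactly the tuples
\[
        (z\psi_1,\dots,z\psi_d),\qquad \psi=(\psi_1,\dots,\psi_d)\in\F^\ell .
\]
\end{lemma}

\begin{proof}
A decomposition is an independent choice of $\psi^{(t)}\in\F$ for each $0\le t<\ell$. The $i$th cover sends $g^tx$ to $g^{t+1}\psi^{(t)}_ix$. After $\ell$ steps it takes $x\in W$ to $g^\ell\psi^{(\ell-1)}_i\cdots\psi^{(0)}_ix$.
\end{proof}

\begin{lemma}[Unrolling]\label{lem:unroll}
Let $\widetilde D$ be the graph on $W\times\Z$ in which $(x,t)$ is joined to $(y,t+1)$ whenever $(x,y)\in B$. Then $\widetilde D$ is connected.
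\end{lemma}

\begin{proof}
The map $(x,t)\mapsto g^tx$ is a covering of the underlying graph of $D$. Its fibers are the orbits of the automorphism $T(x,t)=(z^{-1}x,t+\ell)$. Since $D$ is connected, $\langle T\rangle$ acts transitively on the components of $\widetilde D$. A directed cycle of length $j\ell$ lifts to a path from a vertex $u$ to $T^ju$. Hence the number of components divides $j$. These integers $j$ have greatest common divisor one, because $\ell$ is the period.
\end{proof}

\section{Switching one cycle cover}\label{sec:one}

Fix a matching $\sigma$. Let $R_0$ be the digraph on $W$ with an arc $x\to y$ whenever
\[
        x\ne y\quad\text{and}\quad(x,\sigma y)\in B .
\]
All indegrees and outdegrees of $R_0$ equal $d-1\ge2$, so every arc lies on a directed cycle. If $c$ is a directed cycle of $R_0$, then $\sigma c$ is again a matching.

Let $R_t$ be the image of $R_0$ under $\sigma^{-t}$. Its directed cycles are the permutations $\sigma^{-t}c\sigma^t$, where $c$ is a directed cycle of $R_0$. Let $\Gamma(\sigma)$ be the group generated by all directed cycles of the individual digraphs $R_0,\dots,R_{w-1}$.

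\begin{theorem}[Switching group]\label{thm:alt}
The group $\Gamma(\sigma)$ contains $\Alt(W)$. Moreover, the commutator of some two directed cycles of $R_0$ is a $3$-cycle.
\end{theorem}

\begin{lemma}\label{lem:connected}
The union $R_0\cup\dots\cup R_{w-1}$ is connected.
\end{lemma}

\begin{proof}
Let $\Pi_t$ be the partition of $W$ into the components of $R_0\cup\dots\cup R_t$. These partitions get coarser, so $\Pi_{t+1}=\Pi_t$ for some $t\le w-1$. The partition $\sigma^{-1}\Pi_t$ belongs to $R_1\cup\dots\cup R_{t+1}$, so it refines $\Pi_{t+1}=\Pi_t$. It has the same number of parts as $\Pi_t$. Hence $\sigma$ permutes the parts of $\Pi_t$.

If $(x,y)\in B$, then $x$ and $\sigma^{-1}y$ are equal or adjacent in $R_0$, so they lie in the same part. Consequently, for any part $Q$, the set
\[
        \{(x,s):s\in\Z,\ x\in\sigma^sQ\}
\]
is a union of components of $\widetilde D$. Lemma~\ref{lem:unroll} gives $Q=W$.
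\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Write $\Gamma=\Gamma(\sigma)$. This group is transitive by Lemma~\ref{lem:connected}. Two cyclic permutations whose supports share exactly one point have a $3$-cycle as their commutator. The second assertion therefore follows from Theorem~\ref{input:thomassen}.

Form the hypergraph on $W$ whose edges are the supports of the $3$-cycles in $\Gamma$, and call its components \emph{blocks}. The $3$-cycles of $\Gamma$ inside a block generate the alternating group of that block. The group $\Gamma$ permutes the blocks transitively, so they have a common size $b\ge3$. It suffices to prove that there is only one block.

Suppose that the support of a cyclic permutation $\gamma\in\Gamma$ meets two blocks. If $\gamma$ fixes a point of a block $Q$, then $\gamma Q=Q$, so $Q$ contains the support or is disjoint from it. The first alternative is excluded. Thus:
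\begin{enumerate}[label=$(*)$]
\item the support of $\gamma$ is a union of $r\ge2$ blocks, which $\gamma$ permutes cyclically. Successive vertices of any one of these blocks are exactly $r$ steps apart along $\gamma$.
\end{enumerate}

Assume that there is more than one block. By Lemma~\ref{lem:connected}, some $R_t$ with $t<w$ has an arc between two blocks. Let $c$ be a directed cycle of $R_t$ through that arc, and let $r$ be the number of blocks it meets. Choose a vertex $x$ of $c$, in a block $Q$. By $(*)$ we have $Q\subseteq V(c)$.

Choose an arc of $R_t$ leaving $x$ that is not an arc of $c$. Follow a directed cycle of $R_t$ through this arc until it first returns to $V(c)$, at a vertex $x'$. Call the resulting walk $P$. Let $c'$ be the directed cycle consisting of $P$ and the segment $I$ of $c$ from $x'$ to $x$. If $x'=x$, then $I$ is the single vertex $x$. In all cases $V(c')\cap V(c)=V(I)$.

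If $x'=x$, then $c'$ contains $x$ and a vertex outside $V(c)$, so it meets two blocks. By $(*)$ it contains $Q$. This is impossible, since $|Q|\ge3$ and $V(c')\cap V(c)=\{x\}$.

If $x'\ne x$, then $c'$ contains the arc of $c$ entering $x$, so again it meets two blocks. Hence $Q\subseteq V(I)$. The segment $I$ then contains two vertices of $Q$ that are $r$ steps apart, with no vertex of $Q$ between them. It follows that $c'$ also meets exactly $r$ blocks, and that these are the blocks met by $c$. Thus $V(c')=V(c)$, and so $V(I)=V(c)$. This forces $P$ to be the arc of $c$ leaving $x$, contrary to its choice.
\end{proof}

\section{Switching all cycle covers}\label{sec:all}

In this section we assume that $w\ge5$ or $(w,d)=(4,3)$. Define a normal subgroup $A$ of $\Sym(W)^d$ by
\[
A=\begin{cases}
        \Alt(W)^d,& w\ge5,\\
        K^3,& (w,d)=(4,3),
\end{cases}
\]
where $K$ is the normal Klein four-subgroup of $\Sym(W)$. Let $\sgn:\Sym(W)^d\to\{\pm1\}^d$ be the coordinatewise sign. It is constant on every coset of $A$.

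\begin{theorem}[Coset theorem]\label{thm:coset}
For every $\psi\in\F^\ell$, the set $\F^\ell$ contains a coset of $A$ with sign vector $\sgn\psi$.
\end{theorem}

\subsection{Separating the coordinates}

Fix $\varphi=(\sigma_1,\dots,\sigma_d)\in\F$. For $w\ge5$ the choice is arbitrary. For $(w,d)=(4,3)$, the complement of $B$ is the graph of a permutation $\mu$, and we take
\begin{equation}\label{eq:cube}
        \varphi=(\mu\kappa^2,\ \mu\kappa,\ \mu\kappa^{-1})
\end{equation}
for a $4$-cycle $\kappa$. Put
\[
        Y=\varphi^{-w}\F^w .
\]
The set $Y$ contains the identity. Choosing all but one of the $w$ factors equal to $\varphi$ shows that
\begin{equation}\label{eq:Y}
        \varphi^{-t}(\varphi^{-1}\psi)\varphi^t\in Y
        \qquad(\psi\in\F,\ 0\le t<w).
\end{equation}
The \emph{length} of an element of $\langle Y\rangle$ is the least number of factors from $Y\cup Y^{-1}$ whose product it is. A tuple is \emph{supported on} a set of indices if all its other coordinates are the identity.

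\begin{lemma}[Short words]\label{lem:short}
We have $A\le\langle Y\rangle$, and every element of $A$ has length at most $25w^5$.
\end{lemma}

\begin{proof}
Fix an index $i$. Since $d\ge3$, there are two further distinct indices $j$ and $k$. By K\H{o}nig's theorem, every matching is the $i$th coordinate of some member of $\F$. Hence, by \eqref{eq:Y}, each of the generating cycles of $\Gamma(\sigma_i)$ is the $i$th coordinate of a member of $Y$.

\smallskip
\noindent\emph{Case $w\ge5$.}
By Theorem~\ref{thm:alt}, the $i$th coordinates of $\langle Y\rangle$ act transitively on the $w(w-1)(w-2)$ ordered triples of distinct points. So any such triple can be carried to any other by an element of length less than $w(w-1)(w-2)$. Some $3$-cycle is the $i$th coordinate of an element of length at most four. By conjugation, every $3$-cycle is the $i$th coordinate of an element of length at most $2w^3$.

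The permutation $\sigma_i^{-1}\sigma_j$ has no fixed point. Let $c$ be one of its cycles. Exchanging the values of $\sigma_i$ and $\sigma_j$ on the support of $c$ gives a member $\psi$ of $\F$. Then $y=\varphi^{-1}\psi$ belongs to $Y$, is supported on $\{i,j\}$, and has $i$th coordinate $c$.

Suppose that $c$ is not a $3$-cycle. Name the points so that $c=(1\,2)$ or $c=(1\,2\,3\,4\,\cdots)$, and put $\tau=(1\,2\,3)$. Then $c\tau c^{-1}\tau^{-1}$ is $(1\,2\,3)$ in the first case and $(1\,4\,2)$ in the second. Choose $u$ of length at most $2w^3$ with $i$th coordinate $\tau$, and replace $y$ by $yuy^{-1}u^{-1}$.

In every case we now have an element of length at most $4w^3+2$, supported on $\{i,j\}$, whose $i$th coordinate is a $3$-cycle. After one more conjugation, any prescribed $3$-cycle is the $i$th coordinate of an element supported on $\{i,j\}$ of length at most $6w^3+2$. The same holds with $k$ in place of $j$.

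The commutator of an element supported on $\{i,j\}$ and an element supported on $\{i,k\}$ is supported on $\{i\}$. Since $w\ge5$, every $3$-cycle is the commutator of two $3$-cycles with exactly one common point. Therefore every tuple supported on $\{i\}$ whose $i$th coordinate is a $3$-cycle has length at most
\[
        4(6w^3+2)\le25w^3 .
\]
An even permutation is a product of at most $w$ cycles of length three, and there are $d\le w$ coordinates. This gives the stated bound.

\smallskip
\noindent\emph{Case $(w,d)=(4,3)$.}
Exchanging $\sigma_i$ and $\sigma_j$ gives a member of $Y$ supported on $\{i,j\}$ with $i$th coordinate $\sigma_i^{-1}\sigma_j$. The same holds for $k$. By \eqref{eq:cube} we may name $j$ and $k$ so that $\sigma_i^{-1}\sigma_j$ is a $4$-cycle, while $\sigma_i^{-1}\sigma_k\ne1$. With Theorem~\ref{thm:alt}, this shows that $\langle Y\rangle$ projects onto $\Sym(W)$ in coordinate $i$.

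The elements of $\langle Y\rangle$ supported on $\{i,j\}$ form a normal subgroup. Its $i$th projection is normal and contains a $4$-cycle, so it is $\Sym(W)$. Similarly, the $i$th projection of the subgroup supported on $\{i,k\}$ contains $K$. Since $[\Sym(W),K]=K$, commutators give the copy of $K$ supported on $\{i\}$. Thus $A\le\langle Y\rangle$. Every length is less than $24^3<25\cdot4^5$.
\end{proof}

\subsection{Growth of product sets}

The words in Lemma~\ref{lem:short} use inverses, so they do not directly describe choices in consecutive layers. The next lemma removes this difficulty. Its averaging step is the local expansion argument of Babai and Szegedy \cite{BS}.

\begin{lemma}[Filling a coset]\label{lem:growth}
Let $H$ be a normal subgroup of a finite group $G$. Let $f\in E\subseteq G$, and let $\Delta\ge1$ be an integer. Suppose that every element of $H$ is a product of at most $\Delta$ members of $f^{-1}E$ and their inverses. Then $E^{2J}$ contains a coset of $H$, where $J=2\Delta\lceil\log_2|G|\rceil$.
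\end{lemma}

\begin{proof}
Call a nonempty set $X\subseteq G$ \emph{sparse} if it contains at most half of every coset of $H$. Suppose that $X$ is sparse. For each $x\in X$, at least half of the elements $h\in H$ satisfy $hx\notin X$. Hence $|hX\setminus X|\ge|X|/2$ for some $h\in H$. For all $u,v\in G$ we have
\[
        |uvX\setminus X|\le|uX\setminus X|+|vX\setminus X|,
        \qquad
        |u^{-1}X\setminus X|=|uX\setminus X| .
\]
So some $y\in f^{-1}E$ satisfies $|yX\setminus X|\ge|X|/(2\Delta)$. As $f^{-1}E$ contains the identity,
\[
        |EX|=|f^{-1}EX|\ge\Bigl(1+\frac1{2\Delta}\Bigr)|X| .
\]

Now $(1+1/(2\Delta))^{2\Delta}\ge2$. If $E^0,\dots,E^{J-1}$ were all sparse, we would have $E^J=G$. Therefore $E^j$ is not sparse for some $j\le J$. Neither is $E^J$, since it contains $f^{J-j}E^j$.

Choose a coset $xH$ such that $U=E^J\cap xH$ has more than $|H|/2$ elements. For every $v\in x^2H$, the sets $U$ and $vU^{-1}$ both lie in $xH$, so they intersect. Thus $v\in UU\subseteq E^{2J}$.
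\end{proof}

\subsection{Signs and completion of the proof}

Let $L\le\{\pm1\}^d$ be the group generated by the products $\sgn\psi\cdot\sgn\psi'$, where $\psi,\psi'\in\F$.

\begin{lemma}\label{lem:signs}
For every $m\ge d$, the set $\sgn(\F^m)$ is a full coset of $L$.
\end{lemma}

\begin{proof}
Put $s=\sgn\varphi$. Clearly $\sgn(\F^m)\subseteq s^mL$. The group $L$ is generated by the elements $s\cdot\sgn\psi$ with $\psi\in\F$. It is elementary abelian of rank at most $d$, so each of its elements is a product of at most $d$ of these generators. Taking the remaining factors equal to $\varphi$ gives the reverse inclusion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coset}]
By Lemma~\ref{lem:short}, we may apply Lemma~\ref{lem:growth} with
\[
        G=\Sym(W)^d,\quad H=A,\quad E=\F^w,\quad f=\varphi^w,\quad\Delta=25w^5 .
\]
Here $\lceil\log_2|G|\rceil\le w^3$. Hence $\F^m$ contains a coset of $A$ for some $m\le100w^9$. By \eqref{eq:length} we have $m\le\ell-d$. Multiplying by a power of $\varphi$, we find a coset $\gamma A\subseteq\F^{\ell-d}$.

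By Lemma~\ref{lem:signs}, both $\sgn(\F^d)\sgn\gamma$ and $\sgn(\F^\ell)$ are cosets of $L$. The first lies in the second, so they are equal. Choose $\chi\in\F^d$ with $\sgn(\chi\gamma)=\sgn\psi$. Then $\chi\gamma A\subseteq\F^\ell$ is the required coset.
\end{proof}

\section{The parity theorem and its consequences}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:types}]
By Lemma~\ref{lem:return}, the given decomposition has return maps $z\psi_i$ for some $\psi\in\F^\ell$. Choose a permutation $\pi_i$ of $W$ of cycle type $\lambda_i$. The parity hypothesis says that $z^{-1}\pi_i$ and $\psi_i$ have the same sign. Since $w\ge5$, the tuples with sign vector $\sgn\psi$ form a single coset of $A$. Theorem~\ref{thm:coset} therefore gives
\[
        (z^{-1}\pi_1,\dots,z^{-1}\pi_d)\in\F^\ell .
\]
By Lemma~\ref{lem:return}, some decomposition has return maps $\pi_1,\dots,\pi_d$.
\end{proof}

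The two cases not covered by Section~\ref{sec:all} are lexicographic products of a cycle with an edgeless graph. Such products were studied by Ng \cite{Ng}. We include a direct verification.

\begin{lemma}\label{lem:complete}
If $d=w\in\{3,4\}$, then $D$ has a Hamiltonian decomposition.
\end{lemma}

\begin{proof}
All arcs from $V_t$ to $V_{t+1}$ are present. Identify every layer with $\Z_w$. An ordering $(u_1,\dots,u_w)$ of $\Z_w$ decomposes the arcs leaving one layer into the translations by $u_1,\dots,u_w$. It suffices to find $\ell$ orderings whose coordinatewise sum consists of units. An ordering and its negative have sum zero, so we need only treat $\ell=2$ and $\ell=3$. Modulo $3$,
\[
        (0,1,2)+(1,0,2)=(0,1,2)+(0,1,2)+(1,2,0)=(1,1,1).
\]
Modulo $4$,
\begin{align*}
        (0,1,2,3)+(1,2,3,0)&=(1,3,1,3),\\
        (0,1,2,3)+(0,1,3,2)+(1,3,0,2)&=(1,1,1,3).\qedhere
\end{align*}
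\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A Hamiltonian cycle is an odd cycle cover, so one implication is immediate. Conversely, extend $k$ arc-disjoint odd cycle covers to a decomposition of $D$. If $w\ge5$, apply Theorem~\ref{thm:types} with $\lambda_1=\dots=\lambda_k=(w)$, keeping the other types. If $d=w\le4$, use Lemma~\ref{lem:complete}.

There remains $(w,d)=(4,3)$. Here a cover is odd exactly when its return map is an odd permutation. Every coset of $K$ that consists of odd permutations contains a $4$-cycle. So Theorem~\ref{thm:coset} and Lemma~\ref{lem:return} give a decomposition whose first $k$ return maps are $4$-cycles.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:four}]
By Lemma~\ref{lem:complete} we may assume $w\ge5$. A $2$-factor of $B$ is the union of two disjoint matchings $\sigma$ and $\sigma'$, and it has as many cycles as the permutation $\sigma^{-1}\sigma'$. By Theorem~\ref{input:parity}, we can choose it so that $\sigma$ and $\sigma'$ have opposite signs.

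Extend these two matchings to a member of $\F$, placing them in any two coordinates $i$ and $j$. Exchanging them changes exactly the $i$th and $j$th signs. Hence $L$ contains every vector with an even number of entries $-1$. By Lemmas~\ref{lem:return} and~\ref{lem:signs}, the parities of the first $d-1$ covers of a decomposition can be prescribed freely. Make them odd. Theorem~\ref{thm:types} then gives a decomposition into Hamiltonian cycles $C_1,\dots,C_{d-1}$ and a cover $F$ of type $(w)$ or $(w-1,1)$.

If $F$ is a Hamiltonian cycle, delete one arc from each cover to obtain $d$ Hamiltonian paths. Otherwise we use the splice of Park \cite[Section~4]{Park}. Some arc $u\to v$ of $C_1$ goes from one cycle of $F$ to the other. Delete from $F$ the arc leaving $u$ and the arc entering $v$, and transfer $u\to v$ from $C_1$ to $F$. Both $F$ and $C_1$ become Hamiltonian paths. Finally, delete one arc from each of $C_2,\dots,C_{d-1}$.
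\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:gap}]
If $w\le4$, then $D$ is Hamiltonian. For $d=w$ this is Lemma~\ref{lem:complete}. For $(w,d)=(4,3)$, the matchings in \eqref{eq:cube} include both signs. So $D$ has an odd cycle cover, and Theorem~\ref{thm:main} applies.

If $w\ge5$, Theorem~\ref{thm:types} gives a cover of type $(w)$ or $(w-1,1)$. All cycle lengths are multiples of $\ell$, so the perimeter gap is $0$ or $\ell$. When the cover has two cycles, an arc from one to the other joins them into a Hamiltonian path.
\end{proof}

\section{Linear perimeter gaps}\label{sec:examples}

Parts (i) and (ii) of Theorem~\ref{thm:examples} use Rankin's parity argument. They share the following construction.

\begin{lemma}\label{lem:construction}
Let $N$ be a finite group generated by $h$ and $t^{-1}ht$, where $h,t\in N$. Let $\{0,1\}\subseteq I\subseteq\Z$, let $\ell\ge3$, and put
\[
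        S=\{(h^et,1):e\in I\}\subseteq N\times\Z_\ell .
\]
Then $\Cay(N\times\Z_\ell;S)$ is connected and has period $\ell$.
\end{lemma}

\begin{proof}
The group $\langle S\rangle$ contains $(ht,1)(t,1)^{-1}=(h,0)$ and its conjugate $(t^{-1}ht,0)$. So it contains $N\times\{0\}$, and hence is the whole group.

The period $\ell'$ is a multiple of $\ell$. The action on the layers gives a homomorphism onto $\Z_{\ell'}$ that sends every member of $S$ to $1$. It sends $(h,0)$ and its conjugates to $0$, so it factors through $\Z_\ell$. Thus $\ell'=\ell$.
\end{proof}

In such a digraph, a cycle cover passes from one layer to the next by a map
\begin{equation}\label{eq:step}
        x\mapsto xh^{e(x)}t,\qquad e(x)\in I .
\end{equation}
Here $x\mapsto xh^{e(x)}$ is a permutation of each left coset of $\langle h\rangle$.

The next lemma is a known fact, whose example is central to the even cycle problem; see \cite{Thomassen92}.

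\begin{lemma}\label{lem:seven}
Every directed cycle of $\Cay(\Z_7;\{1,3\})$ has odd length.
\end{lemma}

\begin{proof}
A cycle of length $r$ with $s$ steps equal to $3$ satisfies $r+2s\equiv0\pmod7$ and $s\le r\le7$. For even $r$ the only solution is $(r,s)=(6,4)$. In that case the six windows of three cyclically consecutive steps contain, on average, one step equal to $1$. The count changes by at most one between neighboring windows, so some window contains exactly one. That window has sum $7$, and a vertex is repeated.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(i)]
Let $N$ be the affine group of the field of order $8$, so $|N|=56$. Let $h$ be multiplication by a primitive element, let $t$ be a nonzero translation, and put $I=\{0,1,3\}$. The subgroup $\langle h\rangle$ is a point stabilizer in a doubly transitive group, so it is maximal. It does not contain $t^{-1}ht$. Thus Lemma~\ref{lem:construction} applies.

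By Lemma~\ref{lem:seven}, the permutation $x\mapsto xh^{e(x)}$ in \eqref{eq:step} has only cycles of odd length, so it is even. Right multiplication by $t$ is a product of $28$ transpositions. Every return map is therefore even and cannot be a $56$-cycle. Since cycle lengths are multiples of $\ell$, no cycle is longer than $55\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:examples}(ii)]
Take
\[
        N=\Alt(4)\times\Z_2,\qquad h=((1\,2\,3),1),\qquad t=((1\,2)(3\,4),0),\qquad I=\{0,1\}.
\]
The elements $h^2$ and $t^{-1}h^2t$ generate $\Alt(4)$, and $h^3$ generates $\Z_2$. So Lemma~\ref{lem:construction} applies. The map \eqref{eq:step} is a bijection exactly when $e$ is constant on each left coset of $\langle h\rangle$. Changing $e$ on one coset in one layer multiplies the return map by a $6$-cycle. Hence an odd cycle cover exists.

On the other hand, $\Z_2\le\langle h\rangle$, so each map \eqref{eq:step} induces a permutation of $N/\Z_2=\Alt(4)$. This permutation is a product of $3$-cycles and six transpositions, and so it is even. The permutation induced by a return map is therefore never a $12$-cycle. A Hamiltonian cycle would induce one.
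\end{proof}

For part (iii) we use generators of orders two and three, as in Milnor's digraphs without Hamiltonian paths \cite{Nathanson,Morris}. The estimate is a count of left and right turns, in the manner of Grinberg's condition \cite{Grinberg}.

\begin{proof}[Proof of Theorem~\ref{thm:examples}(iii)]
Let $\Lambda$ be the translation lattice of the regular hexagonal tiling of the plane. Let $X$ be the quotient of the tiling by $m\Lambda$. It is a bipartite cubic graph on a flat torus, with $2m^2$ vertices and hexagonal faces.

The vertices of our digraph are the $n=6m^2$ pairs $(v,e)$, where $e$ is an edge of $X$ incident with $v$. The two arcs leaving $(v,e)$ are
\[
        (v,e)\to(v',e),\qquad(v,e)\to(v,e^+),
\]
where $v'$ is the other end of $e$, and $e^+$ follows $e$ counterclockwise around $v$. The orientation-preserving symmetries of the tiling, taken modulo $m\Lambda$, act regularly on these pairs. Thus the digraph is a connected Cayley digraph. It has a directed triangle at each vertex of $X$.

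Let $C$ be a directed cycle of length greater than three. It never uses two opposite arcs. So each visit to a triangle covers two or three of its vertices, and no triangle is visited twice. Hence $C$ projects to a cycle $C'$ of $X$. Let $r$ and $s$ be the numbers of visits covering two and three vertices, respectively. Then
\begin{equation}\label{eq:turns}
        |C|=2r+3s=\frac52|C'|+\frac{s-r}2 .
\end{equation}
At each of its vertices, $C'$ turns through $\pi/3$, and the two kinds of visit give turns in opposite senses.

Suppose first that $C'$ is not contractible. A lift of $C'$ to the plane is periodic under a nonzero translation. In the cylinder obtained by factoring out that translation, the lift becomes an essential simple closed curve. This curve and a distant closed geodesic bound a flat annulus. By the Gauss--Bonnet formula its total turning is zero. Hence $s=r$, and \eqref{eq:turns} gives $|C|\le5m^2$.

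Suppose next that $C'$ is contractible. It bounds a disc, and $|s-r|=6$. If $C'$ contained every vertex of $X$, the disc would have no interior vertex. With $f$ hexagons it would have $f-1$ interior edges, giving $|C'|=4f+2$. This is impossible because $4$ divides $2m^2$. Since $X$ is bipartite, it follows that $|C'|\le2m^2-2$. Now \eqref{eq:turns} gives $|C|\le5m^2-2$.

Thus every directed cycle has at most $5m^2=5n/6$ vertices.
\end{proof}

\section*{Further directions}

We know no connected vertex-transitive digraph of outdegree at least four that is not Hamiltonian. Corollary~\ref{cor:four} shows that any such digraph has period less than $2n^{9/10}$. The exponent comes from Lemmas~\ref{lem:short} and~\ref{lem:growth}. These realize arbitrary even permutations, which is much more than a Hamiltonian cycle needs, so the exponent can probably be lowered.

For $d\ge4$, the proof of Corollary~\ref{cor:four} leaves only one condition for a Hamiltonian decomposition: some decomposition into cycle covers must have a total number of cycles congruent to $d$ modulo $2$. We do not know whether this condition can fail.

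Finally, it remains to determine the upper limit of the ratio of the perimeter gap to the order. Theorem~\ref{thm:examples}(iii) shows that it is at least $1/6$, and we know no family that gives a larger value.

\begin{thebibliography}{99}
\bibitem{ADJLS} M. Abreu, A. A. Diwan, B. Jackson, D. Labbate and J. Sheehan, Pseudo 2-factor isomorphic regular bipartite graphs, \emph{J. Combin. Theory Ser. B} 98 (2008), 432--442.
\bibitem{BS} L. Babai and M. Szegedy, Local expansion of symmetrical graphs, \emph{Combin. Probab. Comput.} 1 (1992), 1--11.
\bibitem{BHMSY} M. Buci\'c, K. Hendrey, B. Mohar, R. Steiner and L. Yepremyan, Long cycles in vertex transitive digraphs, arXiv:2602.16333.
\bibitem{DMM} I. Darijani, B. Miraftab and D. Witte Morris, Arc-disjoint Hamiltonian paths in Cartesian products of directed cycles, \emph{Ars Math. Contemp.} 25 (2025); arXiv:2203.11017.
\bibitem{Grinberg} E. Grinberg, Plane homogeneous graphs of degree three without Hamiltonian circuits, \emph{Latvian Math. Yearbook} 4 (1968), 51--58.
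\bibitem{LM} B. Li and A. Methuku, Long directed cycles in vertex-transitive digraphs, arXiv:2607.05807.
\bibitem{LW} S. C. Locke and D. Witte, On non-Hamiltonian circulant digraphs of outdegree three, \emph{J. Graph Theory} 30 (1999), 319--331.
\bibitem{MMM} F. Maghsoudi, D. Maru\v{s}i\v{c} and B. Miraftab, Hamilton cycles in vertex-transitive graphs of prime-power order, arXiv:2611.13415.
\bibitem{Morris} D. Witte Morris, On Cayley digraphs that do not have Hamiltonian paths, \emph{Int. J. Comb.} (2013), Article 725809.
\bibitem{Nathanson} M. B. Nathanson, Partial products in finite groups, \emph{Discrete Math.} 15 (1976), 201--203.
\bibitem{Ng} L. L. Ng, Hamiltonian decomposition of lexicographic products of digraphs, \emph{J. Combin. Theory Ser. B} 73 (1998), 119--129.
\bibitem{ParkTori} S. Park, Hamilton decompositions of equal-side directed tori, arXiv:2605.04734.
\bibitem{Park} S. Park, Two arc-disjoint Hamiltonian paths in finite two-generated abelian Cayley digraphs, arXiv:2605.27241.
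\bibitem{Rankin} R. A. Rankin, A campanological problem in group theory, \emph{Proc. Cambridge Philos. Soc.} 44 (1948), 17--25.
\bibitem{Thomassen85} C. Thomassen, The 2-linkage problem for acyclic digraphs, \emph{Discrete Math.} 55 (1985), 73--87.
\bibitem{Thomassen92} C. Thomassen, The even cycle problem for directed graphs, \emph{J. Amer. Math. Soc.} 5 (1992), 217--229.
\bibitem{TE} W. T. Trotter and P. Erd\H{o}s, When the Cartesian product of directed cycles is Hamiltonian, \emph{J. Graph Theory} 2 (1978), 137--142.
\bibitem{Witte} D. Witte, Cayley digraphs of prime-power order are Hamiltonian, \emph{J. Combin. Theory Ser. B} 40 (1986), 107--112.
\end{thebibliography}

\end{document}
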